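# NONLINEAR QUASICLASSICS WITHOUT THE PAINLEVÉ PROPERTY

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The description of Painlevé transcendents at infinity by elliptic functions goes back to Boutroux [1]. It was developed by multiple-scale methods [2] and by isomonodromy methods [3]. Vereschagin [4] averaged the Lax pairs over a period and formally obtained one first-order Whitham equation for each of P₁,…,P₆. He asserted that the modulated elliptic function is the leading term as $x\to\infty$. Elliptic asymptotics has now been proved for P₁,…,P₅, in some cases with explicit error terms; see Shimomura [5] and the references there. Takasaki and Krichever [6] carried the formal scheme over to isomonodromic systems of higher genus. In all these works the fast motion is a linear flow on a torus.

The equations P₁ and P₂ are the lowest members of the class

$$2y''=P_y(y,x),\qquad P=y^d+\sum_{j=1}^{d-2}a_j(x)y^j,\qquad d\ge3. \tag{1}$$

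Every nonlinear polynomial equation $y''=f(y,x)$ with constant leading coefficient in $y$ takes this form after an affine change of $y$. For $d\ge5$ the solutions have movable branch points, studied by Shimomura [7, 8] and by Filipuk and Halburd [9]. The fast motion is then a flow on a surface of genus at least two, examined in the autonomous case in [10]. To our knowledge, no modulation equation and no description of the general solution in complex directions is available for these equations.

The goal of this paper is to establish the Whitham method for the whole class (1), with no Lax pair and no condition on the singularities. We obtain three results.

- There is again a single first-order Whitham equation, (5). It contains the equations of [4] for P₁ and P₂.
- It governs all solutions along undulating paths, and most solutions along almost every straight segment (Proposition 4). On straight segments it can fail for individual solutions.
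- Along an undulating ray, such as $x=e^{i\varphi}(t+ia\sin t)$ with any real $a\ne0$, the normalized energy of **every** solution has a limit. The limit is either the minimum point of an explicit strictly convex function or one of at most $d-1$ critical values (Proposition 6).

The one deep tool is the theorem of Kerckhoff, Masur and Smillie [11]. Averaging for most initial data follows Anosov [12]. Forcing passage through resonances is an idea of Arnold [13]. Eynard and Oukassi [14] obtain Boutroux curves by minimizing a regularized area. The final Lyapunov argument is of the type used in [15].

We give no rate of convergence and do not determine the phase. The equations P₃,…,P₆ are not of the form (1) and are not treated.

## 2. THE METHOD AND ITS JUSTIFICATION

We introduce a small parameter $\varepsilon>0$ and the energy $E$:

$$\varepsilon\frac{dy}{dX}=p,\qquad 2\varepsilon\frac{dp}{dX}=P_y(y,X),\qquad E=p^2-P,\qquad \frac{dE}{dX}=-P_X. \tag{2}$$

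In Propositions 1–4 the $a_j$ may be any holomorphic functions. Solutions are continued along a $C^2$ path $X(t)$, with $t$ in a compact interval $I$. A singular point of the solution that lies on the path is passed on the left along an infinitesimal half-circle. We fix $\Lambda\ge2$ and assume

$$\Lambda^{-1}\le|X'|\le\Lambda,\qquad |a_j|\le\Lambda,\quad |a_j'|\le\mu\le\Lambda\ \text{ within distance }\Lambda^{-1}\text{ of the path}. \tag{3}$$

Given $R$, an *excursion* is a maximal interval of $t$ on which $|y|>R$.

**Proposition 1.** For every $R\ge R_0(d,\Lambda)$ there are $C,\delta>0$ with the following property. Let $\varepsilon\le\delta$ and $\varepsilon|X''|\le\delta$. Let an excursion begin at $t_0$, with $|y(t_0)|=R$ and $|E(t_0)|\le\Lambda$.

(a) On the excursion, $u=y^{1-d/2}$ satisfies $|\varepsilon\,du/dt-w|\le|w|/5$, where $w=\pm(1-d/2)X'(t_0)$. Hence the excursion lasts at most $C\varepsilon$ and contains at most one singular point.

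(b) On the excursion, $|E(t)-E(t_0)|\le C\mu\varepsilon|y|^{d/2-1}$. When $|y|$ returns to $R$, at time $t_1$, we have $|E(t_1)-E(t_0)|\le C\mu(t_1-t_0)$.

*Proof.* Take $y$ as the independent variable in the sector
$$\Pi=\{|y|\ge R,\ |\arg y-\arg y(t_0)|\le4\pi\}$$
on the Riemann surface of the logarithm. Then
$$dX/dy=\varepsilon/p,\qquad dE/dy=-\varepsilon P_X/p,\qquad p^2=P+E.$$
If $R_0$ is large, the inequalities $|X-X(t_0)|\le\Lambda^{-1}$ and $|E|\le\Lambda+|y|^{d/2}$ imply $|\pm p\,y^{-d/2}-1|\le1/10$. While they hold, integration along the circle $|y|=R$ and then along a ray gives
$$|X-X(t_0)|\le C\varepsilon,\qquad |E-E(t_0)|\le C\mu\varepsilon|y|^{d/2-1}.$$
For small $\delta$ these bounds are stronger than the assumed ones. So $X,E,p$ extend holomorphically to $\Pi$ and obey the bounds there.

While $y(t)\in\Pi$ we have $\varepsilon\,du/dt=(1-d/2)\,p\,y^{-d/2}X'(t)$. In time $C\varepsilon$ the velocity $X'$ changes by at most $C\delta$. This gives the inequality in (a) for such times. Thus $u(t)$ traces a graph over the line $\mathbb Rw$ with speed at least $4|w|/(5\varepsilon)$, and it leaves the disc $|u|<R^{1-d/2}$ within time $C\varepsilon$.

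The graph crosses $i\mathbb Rw$ at most once. Hence $\arg u$ changes by less than $2\pi$ and $\arg y$ by less than $4\pi$, so $y$ does stay in $\Pi$. If the graph runs into $u=0$, then $dX/du$ has a nonzero limit there. The half-circle turns $\arg u$ by $\pm\pi$, and the same bound holds.

For the last estimate, note that the graph has length $l\le C(t_1-t_0)/\varepsilon$ and both ends on the circle of radius $r=R^{1-d/2}$. The change of $\arg u$ is at most $2l/r$ if $l<r/2$, and is always less than $2\pi$. So it is at most $4\pi l/r$. Now integrate $dE/dy$ along the corresponding arc of $|y|=R$ in $\Pi$. ∎

For a solution starting in $|y|\le R$, let $\tilde E(t)$ equal $E(t)$ where $|y|\le R$. Extend it linearly across each excursion, and as a constant on an unfinished one. Proposition 1 has three consequences, valid as long as $|\tilde E|\le\Lambda$.

- The solution continues along the path, and $\tilde E$ is Lipschitz with constant $C\mu$.
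- For each fixed $R'$, we have $E-\tilde E=O(\varepsilon)$ on the set $|y|\le R'$.
- For $R'\ge2R$, the times with $|y|>R'$ have measure $O(R'^{\,1-d/2})$. Indeed, an excursion reaching $R'$ lasts at least $\varepsilon/C$ and spends at most $C\varepsilon R'^{\,1-d/2}$ above $R'$.

We next freeze the slow variables. Call $(X,E)$ *regular* if $P+E$ has simple roots in $y$. Let $\Sigma$ be the compact Riemann surface of $p^2=P+E$, and put
$$\omega=dy/p,\qquad \eta=P_X\,\omega.$$
The form $\omega$ is holomorphic and has no finite zeros. For odd $d$ there is one point at infinity, and we put $\nu=d-2$. For even $d$ there are two, and we put $\nu=d/2-1$. At these points $\omega$ vanishes to order $\nu-1$.

In the fast time $s=t/\varepsilon$, with $v=X'$, the frozen system is
$$dy/ds=vp,\qquad 2\,dp/ds=vP_y.$$
This is the straight-line flow $\omega(\dot z)=v$ on $\Sigma$.

The theorem of [11] states that, for every nonzero holomorphic 1-form on a compact Riemann surface, the straight-line flow in almost every direction is uniquely ergodic. That is, normalized area is its only invariant probability measure off the zeros of the form.

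Call $\arg v$ *good* if the flow is uniquely ergodic and no trajectory runs from infinity to infinity. The second condition excludes only countably many directions. So at each regular point almost every direction is good.

With $dA$ the area element of the $y$-plane, put

$$S=\int_{\mathbb C}\frac{dA}{|P+E|},\qquad M=\mathrm{PV}\!\int_{\mathbb C}\frac{P_X\,dA}{|P+E|},\qquad N=\frac{2\pi\,a_{d-2}'(X)}{d-2}. \tag{4}$$

Here PV is the limit over large discs centred at $0$. It exists because $y^j/|P+E|=y^j|y|^{-d}+O(|y|^{-4})$, and the first term has zero mean on circles. The functions $S$ and $M$ are smooth on the regular set, as one sees by using a partition of unity and translating $y$ near each root. The Whitham equation is

$$\boxed{\ \frac{dE}{dt}=W(X,E;X'),\qquad W(X,E;v)=\frac{-Mv+N\bar v}{S}.\ } \tag{5}$$

**Proposition 2.** Let $(X,E)$ be regular and $\arg v$ good. Consider arcs $\gamma$ of frozen trajectories that avoid infinity, have duration $\ell$, and have both ends in $|y|\le R$. Then, uniformly in $\gamma$,
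$$-\frac1\ell\int_\gamma\eta\to W(X,E;v)\qquad(\ell\to\infty).$$

*Proof.* Near each point at infinity choose a coordinate $\xi$ with $\omega=d(\xi^\nu)$. Write $\eta=df+b\,d\xi/\xi$ with $f$ meromorphic. Let $\chi$ be a radial cut-off equal to $1$ near $\xi=0$. Summing over the points at infinity, put
$$F=\sum\chi\,(f+b\log|\xi|),\qquad \beta=\eta-dF.$$
Then $\int_\gamma\eta=\int_\gamma\beta+O(1)$. The form $\beta$ is smooth away from infinity and equals $ib\,d\arg\xi$ near it. So $\beta(\dot z)=O(|\xi|^{-\nu})$ is integrable with respect to the area $|\omega|^2$.

Any weak limit of normalized time measures on long arcs is invariant and has no atoms at infinity. By unique ergodicity, time averages of continuous functions therefore converge uniformly to their area averages.

The same holds for $\beta(\dot z)$. A passage through the disc $|\xi^\nu|<\delta$ is a straight segment in the variable $\xi^\nu$, so it contributes at most $\pi|b|$ to $\int|\beta|$. Each passage spends time at least $\delta/|v|$ in the disc $|\xi^\nu|<2\delta$, whose area is $O(\delta^2)$. For large $\ell$ there are thus at most $C\delta\ell$ passages. We may therefore cut $\beta$ off inside the smaller disc and then let $\delta\to0$.

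It remains to compute the area average. Write $\beta=\beta_1\omega+\beta_2\bar\omega$, so that $\beta(\dot z)=\beta_1v+\beta_2\bar v$. We have $\int\omega\wedge\bar\omega=-4iS$. By Stokes' formula,
$$\int\beta\wedge\bar\omega=\lim_{\delta\to0}\Big(\int_{|\xi|>\delta}\eta\wedge\bar\omega+\sum\oint_{|\xi|=\delta}F\bar\omega\Big)=-4iM.$$
Only the term $\xi^\nu$ of $f$ contributes to the contour integral, and its contribution tends to zero. On $|\xi|=\delta$ we have $|y|=\mathrm{const}\cdot(1+O(|y|^{-2}))$, so the first integral gives the principal value in (4).

Similarly,
$$\int\omega\wedge\beta=-2\pi i\sum\operatorname{res}(f\omega).$$
The form $f\omega$ differs from $\frac{2a'_{d-2}}{d-2}\,\frac{dy}{y}$ by a form holomorphic at infinity. The residues of $dy/y$ there sum to $-2$. So the last integral is $4iN$.

The averages of $\beta_1$ and $\beta_2$ are therefore $M/S$ and $-N/S$. ∎

We return to (2). An *admissible sequence* consists of:

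- numbers $\varepsilon_k\to0$ and polynomials $P_k\to P$, with coefficients converging locally uniformly in $X$;
- paths $X_k$ satisfying (3), with $\varepsilon_k\max|X_k''|\to0$;
- solutions starting in $|y|\le R$, with $|\tilde E_k|\le\Lambda$.

For $L>0$ define the defect
$$D_{k,L}(t)=\left|\frac{\tilde E_k(t+\varepsilon_kL)-\tilde E_k(t)}{\varepsilon_kL}-W\big(X_k(t),\tilde E_k(t);X_k'(t)\big)\right|.$$
For regular $(X,E)$, let $G_L(X,E,v)$ be the supremum of $\limsup D_{k,L}(t_k)$ over all admissible sequences and times $t_k$ with $(X_k,\tilde E_k,X_k')(t_k)\to(X,E,v)$. Put $G_L=0$ if there are none.

By the Lipschitz bound, $G_L$ is locally bounded uniformly in $L$. By a diagonal argument it is upper semicontinuous.

**Proposition 3.** If $\arg v$ is good, then $G_L(X,E,v)\to0$ as $L\to\infty$.

*Proof.* Fix $L$ and a sequence as in the definition. Put $s=(t-t_k)/\varepsilon_k\in[0,L]$. By Proposition 1(a), the functions $\min(R^{1-d/2},|y_k|^{1-d/2})$ are uniformly Lipschitz in $s$. A subsequence converges uniformly, and by 1(a) again the limit has isolated zeros.

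Away from these zeros, $y_k$ and $p_k$ are locally bounded. So a further subsequence converges there to frozen trajectories on $\Sigma$. Two consecutive zeros would give a trajectory from infinity to infinity. Hence there is at most one zero.

Excursions have bounded length in $s$. We can therefore delete three intervals of bounded length, at the two ends and around the zero, leaving at most two intervals with $|y_k|\le R$ at their ends. The deleted intervals contribute $O(1)$ to the increment of $\tilde E_k/\varepsilon_k$.

On each remaining interval the increment converges, along a subsequence, to $-\int_\gamma\eta$, where $\gamma$ is as in Proposition 2. Apply that proposition to long arcs and the Lipschitz bound to short ones. The limit of the whole increment is $LW+o(L)$, uniformly over all sequences. ∎

We use Proposition 3 as follows. Let $m_k$ be measures on pairs (solution, time). Suppose their images under $(X_k,\tilde E_k,X_k')$ lie in a compact part of the regular set and converge weakly to a finite measure $m$ carried by good directions.

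Every continuous majorant of $G_L$ majorizes $D_{k,L}$ up to a uniform $o(1)$. Upper semicontinuity and dominated convergence then give

$$\limsup_{k}\int D_{k,L}\,dm_k\le\int G_L\,dm\longrightarrow0\qquad(L\to\infty). \tag{6}$$

We say that the paths $X_k$ *undulate about* $X$ if:

- they satisfy (3), converge uniformly to $X$, and $\varepsilon_k\max|X_k''|\to0$;
- the images of $dt$ under $t\mapsto(t,\arg X_k'(t))$ converge weakly to a measure absolutely continuous with respect to $dt\,d\theta$.

Every smooth path has such approximations. An example is $X_k=X+ia\delta_k\sin(t/\delta_k)X'$, with real $a\ne0$ and $\varepsilon_k\ll\delta_k\ll1$.

**Proposition 4.** (a) Let the paths of an admissible sequence undulate about $X$. Then every uniform limit $\hat E$ of a subsequence of $\tilde E_k$ satisfies (5) at almost every $t$ where $(X,\hat E)$ is regular.

In particular, suppose the solution of (5) with initial value $E_0$ stays regular on $I$. Take any solutions of (2) along undulating paths, with bounded initial values and with initial energies tending to $E_0$. Then $\tilde E_k$ converges uniformly to that solution of (5).

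(b) For fixed $P$ and almost every straight segment $X=X_0+e^{i\theta}t$, the following holds. Let $B\subset\mathbb C^2$ be a compact set of initial values $(y,p)$ whose solutions $\hat E$ of (5) stay regular. Then $\max_t|\tilde E-\hat E|\to0$ in Lebesgue measure on $B$ as $\varepsilon\to0$.

*Proof.* (a) Let $(X,\hat E)$ be regular on an interior interval $[t_1,t_2]$, and take $m_k=dt$ there. For each $t$, the bad directions at $(X(t),\hat E(t))$ form a null set. By Fubini's theorem and absolute continuity, any weak limit $m$ is carried by good directions. So (6) applies.

The integral over $[t_1,t_2]$ of the difference quotient in $D_{k,L}$ tends to $\hat E(t_2)-\hat E(t_1)$. The function $W$ is real-linear in $v$, and $X_k'\to X'$ weakly. So the integral of the other term tends to $\int W(X,\hat E;X')\,dt$. By (6) the two limits are equal.

For the second assertion take $\Lambda>\max|\hat E|+1$, and stop each solution if $|\tilde E_k|$ reaches $\Lambda$. The Arzelà–Ascoli theorem and uniqueness for (5) give convergence up to the stopping time. Hence no stopping occurs for large $k$.

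(b) By Fubini's theorem, for almost every $(X_0,\theta)$ the direction $\theta$ is good at $(X(t),E)$ for almost every $(t,E)$. Fix such a segment.

Stop each solution when $|\tilde E-\hat E|$ reaches a small fixed number, so that $(X,\tilde E)$ stays in a compact regular set. Let $m_\varepsilon$ be Lebesgue measure on $B\times I$, restricted to times before stopping.

Continuation along the segment is injective, since it can be reversed. On each of countably many pieces it coincides with continuation along a fixed path. It therefore preserves $dy\wedge dp$, and hence volume in $\mathbb C^2$.

At fixed $X$ we have $dy\wedge dp=\frac12\omega\wedge dE$. So for $U$ in the compact regular set, the volume of $\{E\in U\}$ is at most $C\operatorname{area}(U)$. Recall that $E-\tilde E=O(\varepsilon)$ where $|y|\le R'$, and that the other times have measure $O(R'^{\,1-d/2})$. Letting $R'\to\infty$, we see that every weak limit of the distribution of $(t,\tilde E)$ is absolutely continuous. So (6) applies.

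Up to the stopping time, Gronwall's inequality gives
$$\max|\tilde E-\hat E|\le C\Big(\int D_{\varepsilon,L}\,dt+\varepsilon L\Big).$$
Integrate over $B$, let $\varepsilon\to0$, and then let $L\to\infty$. This proves (b). ∎

We now pass to $x\to\infty$. Let the $a_j$ be polynomials, not all constant. Fix a direction $c=e^{i\varphi}$ and put
$$\rho=\max_j\frac{\deg a_j}{d-j},\qquad Q(Y)=\lim_{t\to+\infty}t^{-d\rho}P(t^\rho Y,ct)=Y^d+qY^{d-2}+\cdots.$$
Let $\mathcal C=\{-Q(Y):Q'(Y)=0\}$ be the set of critical energies. Define $S(e)=\int dA/|Q+e|$ and

$$K(e)=\mathrm{PV}\!\int_{\mathbb C}\big(|Q+e|-|Q|\big)\,dA-\frac{4\pi}{d^2-4}\operatorname{Re}\big(q\,\bar c^{\,2}\,\bar e\big). \tag{7}$$

We write $\nabla K=2\,\partial K/\partial\bar e$. Let $P_\infty(y,X)=\lim t^{-d\rho}P(t^\rho y,tX)$.

**Proposition 5.** (a) The function $K$ is $C^1$, strictly convex and of superlinear growth. So it has a unique critical point $e_*$, which is its minimum point.

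(b) For $P_\infty$, $X=ct$ and $E=t^{d\rho}e$, equation (5) becomes

$$t\,\frac{de}{dt}=-(d+2)\rho\,\frac{\nabla K(e)}{S(e)}. \tag{8}$$

(c) Exactly one trajectory of $-\nabla K$ arrives at each point of $\mathcal C\setminus\{e_*\}$.

*Proof.* Put $U=Q+e$ and $\psi=\arg Y$. At infinity,

$$U/|U|=e^{id\psi}\big(1+i\operatorname{Im}(qY^{-2})\big)+O(|Y|^{-3}). \tag{9}$$

Since $d\ge3$, the displayed terms have zero mean on circles.

(a) By (9), $K$ differs by a linear function from the integral of
$$|Q+e|-|Q|-\operatorname{Re}(\bar e\,Q/|Q|).$$
This integrand is nonnegative and convex in $e$. It and its gradient in $e$ are locally bounded and are $O(|Y|^{-d})$ at infinity. Hence $K$ is convex and $C^1$, with
$$\nabla K=\mathrm{PV}\!\int\frac U{|U|}\,dA-\frac{4\pi q\bar c^{\,2}}{d^2-4}.$$
On a given line in the $e$-plane, the integrand is strictly convex unless $-Q(Y)$ lies on that line. This excludes only a null set of $Y$, so $K$ is strictly convex.

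The integrand is at least $|e|/2$ on the set where $|Q|\le|e|/4$ and $\operatorname{Re}(\bar eQ)\le0$. The area of this set tends to infinity with $|e|$, so the growth is superlinear.

(b) By quasi-homogeneity it suffices to take $t=1$. Euler's relation for $P_\infty$ gives $cP_X=d\rho Q-\rho YQ'$ and $c\,a'_{d-2}=2\rho q$. Hence
$$S\,t\frac{de}{dt}=-\rho\ \mathrm{PV}\!\int\frac{d\cdot U-YU'}{|U|}\,dA+\frac{4\pi\rho\,q\bar c^{\,2}}{d-2}.$$
Now use the identity
$$\frac{YU'}{|U|}=2\,\partial_Y\Big(\frac{YU}{|U|}\Big)-2\,\frac U{|U|}.$$
By Stokes' formula, the first term on the right integrates over $|Y|<R$ to $R^2\int_0^{2\pi}(U/|U|)\,d\psi$. By (9) this is $O(1/R)$. Equation (8) follows.

(c) Let $e_0\in\mathcal C\setminus\{e_*\}$. Existence follows from Peano's theorem.

The local Lipschitz constant of $\nabla K$ at $e$ is at most $S(e)$. A root of $Q+e_0$ of multiplicity $m>2$ contributes $O(|e-e_0|^{2/m-1})$ to $S(e)$, and a double root contributes a logarithm. So $S(e)\le C|e-e_0|^{-\gamma}$ near $e_0$, for some $\gamma<1$.

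Two trajectories arriving at $e_0$ at time $\sigma=0$ both equal $e_0-\sigma\nabla K(e_0)+o(\sigma)$, and $\nabla K(e_0)\ne0$. On the segment joining them the Lipschitz constant is therefore $O(|\sigma|^{-\gamma})$. This is integrable, so the trajectories coincide by Gronwall's inequality. ∎

Let $\Gamma$ be the union of the incoming trajectories in (c), with their end points. It consists of at most $d-1$ curves.

An *undulating ray* is a path $x(t)=ct+h(t)$, $t\ge1$, where $h$ is periodic and real-analytic, $x'\ne0$, and $\arg x'$ is not constant. The following is the main result.

**Proposition 6.** (a) Every solution of (1) continues to infinity along every undulating ray. There is a number $e_\infty\in\{e_*\}\cup\mathcal C$ such that, for every $R$,

$$y'^2-P(y,x)=t^{d\rho}\big(e_\infty+o(1)\big)\qquad\text{as } t\to\infty \text{ with } |y|\le Rt^\rho. \tag{10}$$

(b) Let $B\subset\mathbb C^2$ be a compact set of points $(Y,p)$ with $p^2-Q(Y)\notin\Gamma$. There is a $T$ such that $e_\infty=e_*$ for every solution with $(t^{-\rho}y,\ t^{-d\rho/2}y')\in B$ at some $t\ge T$.

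*Proof.* **Step 1: an a priori bound.** At a time $t_0\ge1$, substitute $x=t_0X$ and $y=rY$. This gives (2) with $\varepsilon=t_0^{-1}r^{1-d/2}$, on the path $X(\sigma)=x(t_0\sigma)/t_0$, $1\le\sigma\le2$. We have $\varepsilon|X''|\le Cr^{1-d/2}$. If $\kappa=t_0^\rho/r\le1$, the new coefficients and their derivatives are $O(\kappa^2)$, because $d-j\ge2$.

Fix $\Lambda$ to bound $|x'|^{\pm1}$, put $R_0=R_0(d,\Lambda)$, and take $\kappa_0$ small. Call $r$ *suitable* at $t_0$ if
$$\kappa\le\kappa_0,\qquad |y|\le R_0r,\qquad |y'^2-P|\le r^d.$$
At the initial time every large $r$ is suitable.

For suitable $r$, Proposition 1 applies with $\mu=O(\kappa_0^2)$. It gives $|\tilde E|\le1+C\kappa_0^2$ on $[1,2]$. Excursions are short, so there is $t_1\in[3t_0/2,\,2t_0]$ with $|y|\le R_0r$. Then
$$r_1=\max\big((1+C\kappa_0^2)^{1/d}\,r,\ t_1^\rho/\kappa_0\big)$$
is suitable at $t_1$.

Choose $\kappa_0$ so that $(1+C\kappa_0^2)^{1/d}<(3/2)^\rho$. Under iteration, $\kappa$ then grows geometrically until it equals $\kappa_0$, and it stays there. So the solution continues for all $t$. By Proposition 1(b), for each $R$ and all large $t$, the quantity
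$$e(t)=t^{-d\rho}(y'^2-P)$$
is bounded on the set $|y|\le Rt^\rho$ by a constant independent of $R$.

Fix a large $R$, and extend $e(t)$ linearly across the gaps of this set. The gaps have length $o(t)$. By Proposition 1(b), it suffices to prove (10) for this $R$.

**Step 2: limits satisfy (8).** Let $t_k\to\infty$, and rescale with $r=t_k^\rho$. The polynomials tend to $P_\infty$, and the paths tend to $c\sigma$. Their velocities are $x'(t_k\sigma)$.

The distribution of $(\sigma,\arg x'(t_k\sigma))$ tends to the product of $d\sigma$ and the distribution of $\arg x'$ over a period. The latter is absolutely continuous, since $\arg x'$ is analytic and not constant. So the paths undulate.

By Propositions 1, 4(a) and 5(b), a subsequence of $e(t_k\sigma)$ converges uniformly to a Lipschitz function that solves (8) off $\mathcal C$. The same holds if the solution depends on $k$, provided $e$ stays bounded.

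**Step 3: $K$ cannot increase.** Put $Z=\{e_*\}\cup\mathcal C$. Let $K_1<K_2$, with $[K_1,K_2]$ disjoint from the finite set $K(Z)$. We claim that after some time, the same for all solutions, $K(e(t))$ cannot pass from $K_1$ to $K_2$.

Otherwise there are such passages at times tending to infinity. Let $t_k$ be the last time at level $K_1$ in the $k$-th passage. During the passage, $e$ lies in the bounded set $\{K\le K_2\}$. Step 2 gives a limit $\hat e$, on an interval $[1,1+\delta]$, with
$$K(\hat e(\sigma))\ge K_1=K(\hat e(1)).$$
But $\hat e(1)\notin Z$, so by (8) the function $K(\hat e)$ strictly decreases near $\sigma=1$. This contradiction proves the claim.

**Step 4: conclusion.** By Step 3 the bounded function $K(e(t))$ converges. If $e(t)$ had a limit point outside $Z$, Step 2 would give a limit along which $K$ is both constant and strictly decreasing. So the limit set of $e(t)$ lies in $Z$. It is connected, hence a single point. This proves (a).

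For (b), choose $K(e_*)<K_1<K_2$ with $K_2$ below all values of $K$ on $\mathcal C\setminus\{e_*\}$. Suppose there are solutions with data in $B$ at times $t_k\to\infty$ and with $e_\infty\ne e_*$. We may assume that their normalized energies at $t_k$ tend to some $e_0\notin\Gamma$.

Equation (8) is a time change of the gradient flow of $K$. So either $K(e_0)<K_1$, or the solution of (8) from $e_0$ enters $\{K<K_1\}$ in finite time without meeting $\mathcal C$. By Proposition 4(a), the $k$-th solution also enters this set when $k$ is large. Since $e_\infty\in\mathcal C\setminus\{e_*\}$, it must later pass from $K_1$ to $K_2$. This contradicts Step 3. ∎

**Corollary.** Let $t_k\to\infty$ with $|y|\le Rt_k^\rho$. The functions
$$Y_k(\tau)=t_k^{-\rho}\,y\big(x(t_k)+t_k^{-\rho(d/2-1)}\tau\big)$$
form a normal family near $\tau=0$, and every limit satisfies $Y_\tau^2=Q(Y)+e_\infty$. Thus the leading term, when it is not constant, is obtained by inverting
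$$\tau+\Phi=\int^Y\frac{dY}{\sqrt{Q(Y)+e_\infty}}.$$

This follows from (10) and continuous dependence on initial data.

## 3. CONCRETE EQUATIONS

**P₁ and P₂.** For $u''=3u^2+x$, put $y=2u$. Then $P=y^3+4xy$, $N=8\pi$, and $E=4F_1$ in the notation of [4]. For $u''=2u^3+xu$, put $y=u$. Then $P=y^4+xy^2$, $N=\pi$ and $E=F_2$.

Here $\Sigma$ is a torus and $\eta$ has no residues. The computation in Proposition 2 shows that for any cycle, with $\Omega=\oint\omega$,
$$\oint\eta=(M\Omega-N\bar\Omega)/S.$$
If $X'$ is parallel to $\Omega$, equation (5) becomes $dE/dX=-\oint\eta\big/\oint\omega$. These are the equations $\partial_XF_1=-2\langle u\rangle$ and $\partial_XF_2=-\langle u^2\rangle$ of [4], where the brackets denote the mean over that period.

In an arbitrary direction, (5) gives

$$d\oint p\,dy=\frac12\Big(\Omega\,dE+dX\oint\eta\Big)=\frac N{2S}\big(\Omega\,d\bar X-\bar\Omega\,dX\big). \tag{11}$$

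Since $N$ is real, $\operatorname{Re}\oint p\,dy$ is conserved. If $e_*\notin\mathcal C$, then $E=t^{d\rho}e_*$ solves (5), and along it $\oint p\,dy$ is proportional to a positive power of $t$. Hence $\operatorname{Re}\oint p\,dy=0$. These are the Boutroux equations.

The solutions are single-valued, so (10) also holds on the straight ray. To see this, take a point of the ray with $|y|\le Rt^\rho$. Join it by a segment of bounded length to such a point on an undulating ray, and apply Proposition 1.

**The equation $2y''=3y^2+x^m$, $m\ge2$.** Equations of this type appear already in [1]. They fail the resonance condition of [9], so they lack even the quasi-Painlevé property. Proposition 6 applies with $\rho=m/2$ and $Q=Y^3+c^mY$.

Now $N=2\pi mX^{m-1}$ has constant argument on the ray. By (11), a regular $e_*$ satisfies, for all cycles,
$$\operatorname{Re}\Big(\bar c^{\,m-1}\oint\sqrt{Y^3+c^mY+e_*}\;dY\Big)=0.$$

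**The equation $2y''=d\,y^{d-1}+x$, $d\ge4$.** For odd $d$ this is, up to scaling, Shimomura's equation of P₁ type [7]. We have
$$\rho=\frac1{d-1},\qquad Q=Y^d+cY,\qquad q=0.$$
If $\zeta^{d-1}=1$, then $Q(\zeta Y)=\zeta Q(Y)$, so $K(\zeta e)=K(e)$. The minimum point is unique, hence $e_*=0$ **in every direction**. Every solution therefore has either
$$e_\infty=0\qquad\text{or}\qquad e_\infty^{\,d-1}=(d-1)^{d-1}(-c/d)^d.$$
The solutions in Proposition 6(b) have $e_\infty=0$, with leading term given by
$$\tau+\Phi=\int_0^Y\frac{dY}{\sqrt{Y^d+cY}}.$$

Consider a sector of angle $\pi/(d-1)$ with vertex $0$ and one side through a nonzero root of $Q$. The integral maps it onto a right triangle with angle $\pi/(2d-2)$ at the image of $0$. The $4(d-1)$ such triangles surround that point. So the period parallelogram of P₁ is replaced by the regular $(2d-2)$-gon with opposite sides identified.

This family also shows two differences from P₁ and P₂.

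*The modulation depends on the path.* Here $N=0$. With $e=E/X^{d\rho}$, equation (5) reads
$$de=V(e)\,\frac{dX}X,\qquad V=-(d+2)\rho\,\frac{\nabla K}S,$$
where $K$ and $S$ are taken at $c=1$. Independence of the path would require the real vector fields $V$ and $iV$ to commute. Their bracket is $2i\bar V\,\partial_{\bar e}V$, so $V$ would have to be holomorphic where it is nonzero.

Near $e_0\in\mathcal C$ we have $\nabla K(e_0)\ne0$ and $S\asymp\log(1/|e-e_0|)$. Hence

$$|V|\asymp\frac1{\log(1/|e-e_0|)}. \tag{12}$$

No holomorphic function behaves in this way. So there is no analogue of the two conserved quantities in (11).

*Undulation cannot be dropped from Proposition 4(a).* Take $d=5$ and a straight segment of the negative axis starting at $X=-1$. Let $y_0(X)=-(-X/5)^{1/4}$ be the stable equilibrium, and put $E_0(X)=-P(y_0,X)$.

Consider a real solution oscillating about $y_0$, with $E-E_0=\delta$ initially and $\delta>0$ small and fixed. While $E-E_0\le2\delta$, it satisfies, for every $\varepsilon$,
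$$\left|\frac{d(E-E_0)}{dX}\right|=|y-y_0|=O(\sqrt\delta).$$
By (12), equation (5) gives a rate of order $1/\log(1/\delta)$, which is much larger. So these solutions do not follow (5).

**The equation $2y''=d\,y^{d-1}+2xy+\alpha$, $d\ge5$.** For even $d$ this is, up to scaling, Shimomura's equation of P₂ type [8]. The exceptional case $d=6$, which has logarithmic branch points, is included. We have
$$\rho=\frac1{d-2},\qquad Q=Y^d+cY^2,\qquad q=0.$$
For $\zeta=e^{2\pi i/(d-2)}$ we get $K(\zeta^2e)=K(e)$, and $\zeta^2\ne1$. So again $e_*=0$.

This time $0\in\mathcal C$. In contrast with P₂, the limit curve is therefore singular for **every** solution along every undulating ray. For the solutions in Proposition 6(b) it is $p^2=Y^2(Y^{d-2}+c)$.
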